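\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Law}{Law}

\title[A random walk proof of the majorizing measure theorem]
{A projected random walk proves\\ the majorizing measure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Fernique--Talagrand majorizing
measure theorem by writing the measure down. For a finite set $T\subset\R^n$,
start anywhere in $T$, take a Gaussian step, move to the nearest point of $T$,
halve the step size, and repeat, stopping with probability $1/2$ after each
step. The law of the final point is a majorizing measure, optimal up to a
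universal constant. The proof uses a telescoping sum, Markov's inequality and
the Cauchy--Schwarz inequality. It extends to all separable Gaussian processes
without a compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G_t)_{t\in T}$ be a centered Gaussian process, separable for its
canonical pseudometric $d(s,t)=(\E(G_s-G_t)^2)^{1/2}$. All we use of
separability is that $T$ has a countable dense subset $S$ with
$\sup_TG=\sup_SG$ almost surely. Let $D$ be the diameter of $T$, and let
$B(t,r)$ be the closed ball with center $t$ and radius $r$. For a Borel
probability measure $\mu$ on $T$, put
\[
 I_\mu(t)=\int_0^D\sqrt{\log\frac1{\mu(B(t,r))}}\,dr,\qquad
 \M(T,d)=\inf_\mu\sup_{t\in T}I_\mu(t),\qquad
 w=\E\sup_{t\in T}G_t .
\]

\begin{theorem}[Fernique \cite{Fer}, Talagrand \cite{T87}]\label{main}
For every centered separable Gaussian process,
\[
 \tfrac1{24}\,\M(T,d)\le \E\sup_{t\in T}G_t\le 43\,\M(T,d).
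\]
\end{theorem}

The upper bound is Fernique's and is routine. The lower bound is Talagrand's
and is the hard direction. We have not optimized the constants.

\subsection*{Previous proofs}
After the original proof \cite{T87}, Talagrand \cite{T92,T96} gave the now
standard argument, which combines Sudakov minoration, Gaussian concentration
and a greedy partitioning scheme. Van Handel \cite{vH} gave a proof by
interpolation and a contraction principle. Borst, Dadush, Olver and Sinha
\cite{BDOS} approached the theorem through convex optimization, and Chu and
Raginsky \cite{CR} through coding. Liu \cite{Liu} expressed $\M(T,d)$ by a
rate--distortion integral and reduced the theorem to stationary processes.

The simplest proofs we know are the Bayesian proof of Zadik \cite{Z} and its
variant by Pathak and Zhivotovskiy \cite{PZ2}. Both have four stages.
\begin{enumerate}
\item[(a)] An area identity writes $w$ as the error of the least squares
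estimator, integrated over all noise levels.
\item[(b)] For each prior, the integrated Bayes risk is shown to dominate
Liu's rate--distortion integral. This uses the I--MMSE formula in \cite{Z},
and the chain rule for mutual information in \cite{PZ2}.
\item[(c)] Liu's duality converts these bounds for all priors into the
existence of one majorizing measure. This uses a penalization lemma, Sion's
minimax theorem and a data processing estimate.
\item[(d)] One passes from finite to general $T$ through Talagrand's
functional $\gamma_2$ and compactness.
\end{enumerate}
Liu and Zadik \cite{LZ} have extended this scheme to Bernoulli
processes.\footnote{They also report an independent proof of the Bernoulli
theorem from OpenAI, which we have not seen.}

\subsection*{What is new}
Our contribution is an explicit majorizing measure, given by \eqref{walk}
below, and the proof of the lower bound that it yields. To our knowledge
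neither has appeared before. Since the measure is explicit, we can estimate
the mass of a ball directly. Stages (b), (c) and (d) are then unnecessary, and
from (a) we need only a one-line inequality. The proof uses no Sudakov
minoration, comparison or concentration inequality, nets, partitions,
information theory, duality or compactness.

Section~\ref{finite} contains the whole idea. Section~\ref{general} runs the
same three steps for an arbitrary process. Section~\ref{upper} proves the
upper bound, so that Theorem~\ref{main} is established without quoting any
result from the references.

\subsection*{Borrowed ideas}
Step~1 below is a dyadic, one-sided form of the area identity of
\cite[Theorem~2.2]{PZ1} and \cite[Proposition~2.3]{Z}. Telescoping a penalized
optimum also underlies van Handel's interpolation method \cite{vH}. The shift
inequality \eqref{shift} is classical. The walk is modelled on the plug-in
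codes of Dawid \cite{Daw} and Rissanen \cite{Ris}, which describe the next
observation using the current estimate. The proof of the upper bound is the
classical method of averaging over balls \cite{GRR,Fer}.

\medskip
We assume $D>0$, since otherwise all terms in Theorem~\ref{main} vanish. For
$a,b\in T$ we have
$w\ge\E\max(G_a,G_b)=\frac12\E|G_a-G_b|=d(a,b)/\sqrt{2\pi}$. Hence
\begin{equation}\label{diam}
 D\le\sqrt{2\pi}\,w .
\end{equation}
Whenever $D$ is finite, we write $\sigma_k=2^{-k}D$.

\section{The lower bound for finite sets}\label{finite}

Let $T\subset\R^n$ be finite and let $G_t=\ip Zt$, where $Z$ is a standard
Gaussian vector. Then $d(s,t)=|s-t|$. Let $\Pi(y)$ be the point of $T$ nearest
to $y\in\R^n$, with ties broken by a fixed ordering of $T$. Take any
$X_0\in T$ and independent copies $Z_0,Z_1,\dots$ of $Z$, and define
\begin{equation}\label{walk}
 X_{k+1}=\Pi(X_k+\sigma_kZ_k),\qquad
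 \mu=\sum_{k\ge1}2^{-k}\Law(X_k).
\end{equation}

\begin{theorem}\label{explicit}
The measure \eqref{walk} satisfies $I_\mu(t)\le16w+(1+\log8)D\le24w$ for
every $t\in T$.
\end{theorem}

\begin{proof}
Fix $t\in T$. The following radii measure how far a step would move the walk
if it were taken from $t$:
\[
 r_0=D,\qquad r_{k+1}=\bigl(2\,\E|\Pi(t+\sigma_kZ)-t|^2\bigr)^{1/2}.
\]

\emph{Step 1: the radii are small.} For $\sigma>0$ let
\[
 \Phi(\sigma)=\E\max_{u\in T}\Bigl\{\ip Zu-\frac{|u-t|^2}{2\sigma}\Bigr\}.
\]
Clearly $\Phi\le w$, and the choice $u=t$ gives $\Phi\ge0$. Expanding
$|t+\sigma Z-u|^2$ shows that the maximum is attained at $u=\Pi(t+\sigma Z)$.
Using this same point as a candidate in $\Phi(2\sigma)$, we get
\[
 \Phi(2\sigma_k)-\Phi(\sigma_k)\ge
 \frac{\E|\Pi(t+\sigma_kZ)-t|^2}{4\sigma_k}
 =\frac{r_{k+1}^2}{16\,\sigma_{k+1}} .
\]
The left side telescopes, and $r_0^2/\sigma_0=D$. Therefore
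\begin{equation}\label{radii}
 \sum_{k\ge0}\frac{r_k^2}{\sigma_k}\le D+16w .
\end{equation}
In particular $r_k\to0$.

\smallskip
\emph{Step 2: the balls $B(t,r_k)$ are heavy.} For a Borel set $A\subset\R^n$
and $v\in\R^n$, the formula for the Gaussian density and Cauchy--Schwarz give
\begin{equation}\label{shift}
 \PP(Z+v\in A)=\E\bigl[\mathbf 1_A(Z)\,e^{\ip Zv-|v|^2/2}\bigr]
 \le\PP(Z\in A)^{1/2}\,e^{|v|^2/2}.
\end{equation}
Let $x\in B(t,r_k)$. Take $v=(t-x)/\sigma_k$ and
$A=\{z:\Pi(x+\sigma_kz)\in B(t,r_{k+1})\}$. The left side of \eqref{shift} is
then $\PP(|\Pi(t+\sigma_kZ)-t|\le r_{k+1})$, which is at least $1/2$ by
Markov's inequality. So
\begin{equation}\label{onestep}
 \PP\bigl(\Pi(x+\sigma_kZ)\in B(t,r_{k+1})\bigr)
 \ge\tfrac14\,e^{-r_k^2/\sigma_k^2}
 \qquad\text{for all }x\in B(t,r_k).
\end{equation}
The walk starts in $B(t,r_0)=T$, and $Z_k$ is independent of $X_k$. By
induction,
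$\PP(X_k\in B(t,r_k))\ge\prod_{j<k}\frac14e^{-r_j^2/\sigma_j^2}$. Including
the weight $2^{-k}$, we obtain for all $k\ge1$
\begin{equation}\label{mass}
 \log\frac1{\mu(B(t,r_k))}\le\sum_{j=0}^{k-1}a_j^2,
 \qquad\text{where }a_j=\sqrt{\log8+r_j^2/\sigma_j^2}.
\end{equation}

\smallskip
\emph{Step 3: integrate.} Given $0<r<D$, let $k\ge1$ be the first index with
$r_k\le r$. Then $B(t,r)\supset B(t,r_k)$, and $r<r_j$ for all $j<k$. So
\eqref{mass} gives
\[
 \sqrt{\log\frac1{\mu(B(t,r))}}\le\sum_{j=0}^{k-1}a_j
 \le\sum_{j\ge0}a_j\mathbf 1_{\{r<r_j\}} .
\]
Integrate over $r$, and use
$a_jr_j\le\frac12(\sigma_ja_j^2+r_j^2/\sigma_j)$ and $\sum_j\sigma_j=2D$:
\begin{equation}\label{integral}
 I_\mu(t)\le\sum_{j\ge0}a_jr_j\le D\log8+\sum_{j\ge0}\frac{r_j^2}{\sigma_j}.
\end{equation}
Now apply \eqref{radii} and \eqref{diam}, noting that
$(1+\log8)\sqrt{2\pi}<8$.
\end{proof}

\section{The lower bound in general}\label{general}

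The point $\Pi(x+\sigma Z)$ maximizes $G_u-d(u,x)^2/(2\sigma)$ over $u$. This
description makes sense for any process, except that the maximum need not be
attained. We therefore use near-maximizers.

We may assume $w<\infty$. Then $\sup_SG<\infty$ almost surely, and $D<\infty$
by \eqref{diam}. Enumerate $S$, and let $\varepsilon=1/320$. For $x\in T$ and
$g\in\R^S$, put $f(u)=g_u-d(u,x)^2/(2\sigma_k)$ and
\[
 \Pi_k(x,g)=\text{the first $u\in S$ with }
 f(u)>\sup\nolimits_Sf-\varepsilon\sigma_k .
\]
If $\sup_Sf=\infty$, take the first point of $S$. This rule is measurable in
$g$, and its output does not change when a constant is added to $f$.

Take any $X_0\in S$ and independent copies $G^{(0)},G^{(1)},\dots$ of
$G=(G_u)_{u\in S}$, and define
\[
 X_{k+1}=\Pi_k(X_k,G^{(k)}),\qquad \mu=\sum_{k\ge1}2^{-k}\Law(X_k).
\]
Fix $t\in T$, not necessarily in $S$. Put $r_0=D$ and
$r_{k+1}=\bigl(2\,\E\,d(\Pi_k(t,G),t)^2\bigr)^{1/2}$.

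\smallskip
\emph{Step 1.} Let $\Phi(\sigma)=\E\sup_{u\in S}\{G_u-d(u,t)^2/(2\sigma)\}$.
Then $\Phi\le w$. Also $\Phi(\sigma)\ge-d(u,t)^2/(2\sigma)$ for every
$u\in S$, so $\Phi\ge0$ because $S$ is dense. Using $\Pi_k(t,G)$ as a
candidate in $\Phi(2\sigma_k)$ gives
\[
 \Phi(2\sigma_k)-\Phi(\sigma_k)\ge
 \frac{r_{k+1}^2}{16\,\sigma_{k+1}}-\varepsilon\sigma_k .
\]
Summing, we get $\sum_{k\ge0}r_k^2/\sigma_k\le D+16w+32\varepsilon D
=16w+1.1D$. In particular $r_k\to0$.

\smallskip
\emph{Step 2.} Let $x\in B(t,r_k)$, and put $\xi=(G_t-G_x)/\sigma_k$ and
$m_u=\E[G_u\xi]$. Under the probability measure $e^{\xi-\E\xi^2/2}\,d\PP$, the
process $G$ has the law that $G+m$ has under $\PP$. Indeed, every finite
linear combination $L$ of the $G_u$ satisfies
$\E[e^Le^{\xi-\E\xi^2/2}]=e^{\E[L\xi]+\E L^2/2}$. Expanding the squares gives
\[
 m_u-\frac{d(u,x)^2}{2\sigma_k}
 =-\frac{d(u,t)^2}{2\sigma_k}+\frac{\E G_t^2-\E G_x^2}{2\sigma_k}.
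\]
The last term does not depend on $u$, so $\Pi_k(x,G+m)=\Pi_k(t,G)$. With
$B=B(t,r_{k+1})$, Markov's inequality and Cauchy--Schwarz now give
\[
 \tfrac12\le\PP(\Pi_k(t,G)\in B)
 =\E\bigl[\mathbf 1_B(\Pi_k(x,G))\,e^{\xi-\E\xi^2/2}\bigr]
 \le\PP(\Pi_k(x,G)\in B)^{1/2}\,e^{\E\xi^2/2}.
\]
Since $\E\xi^2\le r_k^2/\sigma_k^2$, we get
$\PP(\Pi_k(x,G)\in B)\ge\frac14e^{-r_k^2/\sigma_k^2}$. This is the one-step
bound \eqref{onestep}, and \eqref{mass} follows by the same induction.

\smallskip
\emph{Step 3.} The proof of \eqref{integral} used only \eqref{mass}, $r_0=D$
and $r_k\to0$. Hence, for every $t\in T$,
\[
 I_\mu(t)\le16w+(1.1+\log8)D\le24w,
\]
by \eqref{diam} and $(1.1+\log8)\sqrt{2\pi}<7.98$. This proves the lower bound
in Theorem~\ref{main}. \qed

\section{The upper bound}\label{upper}

This section is classical. Let $\mu$ be any Borel probability measure on $T$
with $M=\sup_tI_\mu(t)<\infty$. Write $h_t(r)=\sqrt{\log(1/\mu(B(t,r)))}$.
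This function is nonincreasing and integrable, so it is finite for $r>0$. If
$r<D/2$, there are two disjoint balls of radius $r$. One of them has mass at
most $1/2$, so $M\ge r\sqrt{\log2}$. Thus $D\sqrt{\log2}\le2M$.

By monotone convergence, it suffices to prove $\E\max_FG\le43M$ for each
finite $F\subset S$. We may assume that distinct points of $F$ are at positive
distance. Let $\nu$ be the image of $\mu$ under the nearest point map
$T\to F$, with ties broken by a fixed ordering. For $t\in F$, the triangle
inequality gives $\nu(B(t,2r))\ge\mu(B(t,r))$. For $u,v\in F$ put
$\xi_{uv}=(G_u-G_v)/d(u,v)$, with $\xi_{uu}=0$, and let
\[
 V=\sum_{u,v\in F}\nu(u)\nu(v)\,e^{\xi_{uv}^2/4}.
\]
Then $V\ge1$ and $\E V\le\sqrt2$.

Fix $t\in F$, and let $A_k$ be the $\nu$-average of $G$ over
$B_k=F\cap B(t,\sigma_k)$. Then $A_0=\int G\,d\nu$ is centered and does not
depend on $t$, while $A_k=G_t$ for large $k$. On $B_{k+1}\times B_k$ we have
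$|G_u-G_v|\le3\sigma_{k+1}|\xi_{uv}|$. Average over this set and apply
Jensen's inequality to the convex function $e^{x^2/4}$:
\[
 |A_{k+1}-A_k|
 \le6\sigma_{k+1}\sqrt{\log\frac{V}{\nu(B_{k+1})\nu(B_k)}}
 \le6\sigma_{k+1}\Bigl(\sqrt{\log V}+\sqrt2\,h_t(\sigma_{k+2})\Bigr).
\]
We have $\sum_{k\ge0}\sigma_{k+1}=D$ and
$\sigma_{k+1}h_t(\sigma_{k+2})\le4\int_{\sigma_{k+3}}^{\sigma_{k+2}}h_t(r)\,dr$.
Summing over $k$ therefore gives
\[
 \max_{t\in F}G_t\le A_0+6D\sqrt{\log V}+24\sqrt2\,M .
\]
Finally, $\E\sqrt{\log V}\le\sqrt{\log\E V}\le\sqrt{(\log2)/2}$ and
$D\sqrt{\log 2}\le 2M$. So $\E\max_FG\le30\sqrt2\,M\le43M$, which completes
the proof of Theorem~\ref{main}. \qed

\section{A remark on non-Gaussian vectors}

Pathak and Zhivotovskiy \cite{PZ2} proved the lower bound for every centered
random vector $Z$ in $\R^n$ that satisfies, after scaling,
\[
 \mathrm{KL}\bigl(\Law(Z+v)\,\|\,\Law(Z)\bigr)\le|v|^2/2
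 \qquad\text{for all }v\in\R^n .
\]
For finite $T\subset\R^n$ with the Euclidean metric, the walk \eqref{walk}
driven by $Z$ recovers this result with an explicit measure.

Put $w=\E\max_{t\in T}\ip Zt$. Apart from \eqref{diam}, Section~\ref{finite}
used only that $Z$ is centered and that
\begin{equation}\label{stable}
 \PP(Z+v\in A)\ge\tfrac12\quad\Longrightarrow\quad
 \PP(Z\in A)\ge\tfrac14e^{-|v|^2}.
\end{equation}
Here \eqref{stable} holds because the data processing inequality gives
$|v|^2/2\ge p\log(1/q)-\log2$, where $p=\PP(Z+v\in A)$ and $q=\PP(Z\in A)$.

To replace \eqref{diam}, choose $a,b\in T$ at distance $D$, and put
$v=(a-b)/D$ and $\beta=\E|\ip Zv|$. Then $w\ge D\beta/2$. By Markov's
inequality, \eqref{stable} applies to $A=\{z:|\ip zv-1|\le2\beta\}$. It gives
$\beta\ge(1-2\beta)/(4e)$, so $\beta\ge1/13$ and $D\le26w$. Hence
$I_\mu(t)\le16w+(1+\log8)D\le100w$ for every $t\in T$.

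\begin{thebibliography}{99}

\bibitem{BDOS} S.~Borst, D.~Dadush, N.~Olver and M.~Sinha,
\emph{Majorizing measures for the optimizer},
Innovations in Theoretical Computer Science (ITCS), 2021.

\bibitem{CR} Y.~Chu and M.~Raginsky,
\emph{Majorizing measures, codes, and information},
IEEE International Symposium on Information Theory (ISIT), 2023.

\bibitem{Daw} A.~P.~Dawid,
\emph{Statistical theory: the prequential approach},
J. Roy. Statist. Soc. Ser. A \textbf{147} (1984), 278--292.

\bibitem{Fer} X.~Fernique,
\emph{R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes},
\'Ecole d'\'et\'e de Probabilit\'es de Saint-Flour IV--1974,
Lecture Notes in Math. \textbf{480}, Springer, 1975, 1--96.

\bibitem{GRR} A.~M.~Garsia, E.~Rodemich and H.~Rumsey, Jr.,
\emph{A real variable lemma and the continuity of paths of some Gaussian
processes}, Indiana Univ. Math. J. \textbf{20} (1970), 565--578.

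\bibitem{vH} R.~van Handel,
\emph{Chaining, interpolation and convexity II: the contraction principle},
Ann. Probab. \textbf{46} (2018), 1764--1805.

\bibitem{Liu} J.~Liu,
\emph{Simple and sharp generalization bounds via lifting}, preprint, 2025.

\bibitem{LZ} J.~Liu and I.~Zadik,
\emph{A Bayesian proof of the Bernoulli theorem}, arXiv:2608.11031, 2026.

\bibitem{PZ1} R.~Pathak and N.~Zhivotovskiy,
\emph{Gaussian width of convex sets via integral decompositions, projections,
and the distribution of intrinsic volumes}, arXiv:2603.02714, 2026.

\bibitem{PZ2} R.~Pathak and N.~Zhivotovskiy,
\emph{A remark on the majorizing measures theorem for general processes},
arXiv:2606.03973, 2026.

\bibitem{Ris} J.~Rissanen,
\emph{Universal coding, information, prediction, and estimation},
IEEE Trans. Inform. Theory \textbf{30} (1984), 629--636.

\bibitem{T87} M.~Talagrand,
\emph{Regularity of Gaussian processes},
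Acta Math. \textbf{159} (1987), 99--149.

\bibitem{T92} M.~Talagrand,
\emph{A simple proof of the majorizing measure theorem},
Geom. Funct. Anal. \textbf{2} (1992), 118--125.

\bibitem{T96} M.~Talagrand,
\emph{Majorizing measures: the generic chaining},
Ann. Probab. \textbf{24} (1996), 1049--1103.

\bibitem{Z} I.~Zadik,
\emph{A Bayesian proof and interpretation of Talagrand's majorizing measure
theorem}, arXiv:2605.30321, 2026.

\end{thebibliography}

\end{document}
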